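\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Time-Space Trade-off\\ for Triangulating a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aronov, Korman, Pratt, van Renssen, and Roeloffzen proved that a read-only simple polygon with $n$ vertices can be triangulated with $O(s)$ words of workspace in $O(n^2/s+n\log s\log^5(n/s))$ expected time, for every $s\le n$. We give a short, elementary proof. It finds a balanced diagonal by local search from the best of $s$ random vertices, and then recurses on both sides. A larger sample gives more: $O(\log n)$ words suffice for $O(n^{3/2})$ expected time.
\end{abstract}

\section{Introduction}

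Many computations on a polygon begin by triangulating it. The usual algorithms for this task need writable memory proportional to the size of the polygon, which a small device may not have. The \emph{constrained-workspace} model captures this situation: the input can only be read, the output can only be written, and everything else must fit in $O(s)$ words. A \emph{time-space trade-off} describes how the running time falls as $s$ increases.

\subsection*{Previous Work}

With linear workspace, a simple $n$-gon can be triangulated in $O(n\log n)$ time by a plane sweep~\cite{gjpt}, and in $O(n)$ time by Chazelle's algorithm~\cite{chazelle91}, which Dallant and Iacono~\cite{di} recently simplified. With constant workspace, Asano et al.~\cite{abb} achieve $O(n^2)$ time. Asano and Kirkpatrick~\cite{ak} give a trade-off for monotone polygons. See~\cite{survey} for a survey.

The first trade-off for general simple polygons is the main theorem of Aronov et al.~\cite{akprr}: $O(n^2/s+n\log s\log^5(n/s))$ expected time for every $s\le n$. Their algorithm cuts the polygon along a geodesic. It repeatedly suspends the computation of this geodesic in order to recurse, and it shrinks the workspace from one level to the next. The geodesic comes from an algorithm of Har-Peled~\cite{hp}, which relies on corridor decompositions, violator spaces, and pseudo-random generators.

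Oh and Ahn~\cite{oa} obtained $O(n^2/s)$ deterministic time by keeping this recursion and replacing the geodesic algorithm. Their replacement rests on a three-stage subdivision of the polygon, which calls a linear-time vertical decomposition algorithm on pairs of boundary chains.

\subsection*{Results}

In Section~\ref{sec:main} we prove the theorem of Aronov et al.\ for all $s$, with the exponent $5$ lowered to $2$. The proof needs neither geodesics nor a precomputed subdivision. We give each vertical chord issuing from a vertex a score. From any such chord, a few scans of the input lead to a chord of higher score or to a balanced diagonal. The best chord of $s$ random vertices is outscored by only $O(n/s)$ others in expectation, so $O(n/s)$ scans suffice. In Section~\ref{sec:other} we enlarge the sample and go below $n^2/s$, which to our knowledge had not been done. The bound of Oh and Ahn has the advantage of being deterministic, and it remains better when $s$ is close to $n$.

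The ingredients have earlier sources. Recursion on balanced diagonals goes back to Chazelle~\cite{chazelle82}. It appears with limited workspace in~\cite{abb,akprr}, where the diagonals are extracted from a triangulation. Starting a local search at the best point of a random sample is due to Aldous~\cite{aldous}; jump-and-walk point location~\cite{msz} is a geometric relative. Walks through an implicit trapezoidal decomposition appear in~\cite{amw}, and our two local moves use the translational and angular sweeps of~\cite{abb}. Vertical rays are shot in batches in~\cite{oa}. Our contribution is the score that combines these tools into a direct search for a balanced diagonal.

\section{Preliminaries}\label{sec:prelim}

The vertices $v_1,\dots,v_n$ of a simple polygon $P$ are given in clockwise order in a read-only array. The algorithm has $O(s)$ variables of $O(\log n)$ bits, including its recursion stack. Reading a vertex, drawing a random index, and performing a geometric test on $O(1)$ vertices each take constant time. A \emph{diagonal} is a segment between two vertices that otherwise lies in the interior of $P$. The task is to report each diagonal of some triangulation exactly once. Logarithms are binary.

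We may assume that the vertices have distinct $x$-coordinates, by applying the usual symbolic shear $(x,y)\mapsto(x+\varepsilon y,y)$. It preserves diagonals, and each test becomes the sign of a polynomial of constant degree in the infinitesimal $\varepsilon$. Collinear vertices are allowed.

An \emph{extension} of a vertex $v$ is a vertical segment that runs from $v$ through the interior of $P$ until it first meets an edge, called its \emph{base}. A vertex has one extension for each vertical direction that points into its interior angle. The extensions cut $P$ into trapezoids, some of which may be triangles~\cite[Chapter~6]{bcko}. Each trapezoid has a \emph{floor} and a \emph{ceiling} lying on edges of $P$. It contains exactly two vertices of $P$, one on its left side and one on its right side, and these sides consist of at most four extensions of the two vertices. In particular, $P$ has at least one extension. We never store this decomposition.

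We use three known facts.
\begin{description}
\item[(F1)] Given $m$ points and $m$ non-crossing segments, a plane sweep finds the nearest segment strictly above and strictly below each point, in $O(m\log m)$ time and $O(m)$ space~\cite[Chapter~2]{bcko}.
\item[(F2)] A simple $m$-gon can be triangulated with $O(m)$ variables in $O(m\log m)$ time~\cite{gjpt}, and even in $O(m)$ time~\cite{chazelle91}.
\item[(F3)] A simple $m$-gon can be triangulated with $O(1)$ variables in $O(m^2)$ time~\cite{abb}.
\end{description}
The last two are the extreme cases of the trade-off, and they are also the base cases in~\cite{akprr}. We use the linear bound in (F2) only for $s>n/2$; at $s=n$ the bound to be proved is itself $O(n)$. Since~\cite{abb} excludes collinear vertices, Section~\ref{sec:base} supplies a proof of (F3) that allows them.

\section{Algorithm}\label{sec:main}

In the following three lemmas we assume $n\ge20$. A diagonal is \emph{balanced} if each of the two subpolygons it creates has at most $4n/5$ vertices.

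An extension of $v$ splits the other $n-1$ vertices into two groups. Its \emph{weight} is the size of the smaller group, which can be read off the indices of $v$ and of the base. Put $t=(n-2)/4$, and call an extension \emph{central} if its weight is at least $t$. Define
\[
\operatorname{score}(q)=
\begin{cases}
\operatorname{weight}(q) & \text{if $q$ is not central,}\\
n+1/\operatorname{length}(q) & \text{if $q$ is central.}
\end{cases}
\]
Thus we prefer heavier extensions until we reach a central one, and shorter central extensions from then on. Figure~\ref{fig:moves} shows how to make progress in each case.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (0.5,0) rectangle (2.7,2.4);
\draw (-0.7,0)--(3.9,0) (-0.7,2.4)--(3.9,2.4);
\draw (-0.7,0.7)--(0.5,1)--(-0.7,1.4) (3.9,1)--(2.7,1.4)--(3.9,1.8);
\draw[very thick] (0.5,1)--(0.5,0);
\draw[dashed] (0.5,1)--(0.5,2.4) (2.7,0)--(2.7,2.4);
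\node[right] at (0.5,1) {$v$};
\node[left] at (2.7,1.4) {$w$};
\node[left] at (0.5,0.4) {$q$};
\node[right] at (2.7,0.6) {$q'$};
\node at (1.6,1.2) {$\Delta$};
\begin{scope}[xshift=6cm]
\fill[gray!20] (2.5,2.4)--(2.5,0)--(1.3,0)--cycle;
\draw (0,0)--(0.3,1.8)--(1.75,0.9)--(1.4,2.7)--(2.5,2.4)
      --(3.6,2.7)--(3.3,1.2)--(4.8,1.7)--(5,0)--cycle;
\draw[very thick] (2.5,2.4)--(2.5,0);
\draw[dotted] (1.3,0)--(2.5,2.4)--(4.1,0);
\draw[dashed] (1.75,0.9)--(1.75,0) (3.3,1.2)--(3.3,0);
\node[above] at (2.5,2.45) {$u_i$};
\node at (1.35,0.75) {$u_h$};
\node at (3.8,1.05) {$u_j$};
\node[right] at (2.5,0.9) {$q$};
\node at (2.15,0.6) {$T$};
\node at (0,-0.3) {$u_1$};
\node at (1.3,-0.25) {$p'$};
\node at (2.5,-0.3) {$p$};
\node at (5,-0.3) {$u_n$};
\end{scope}
\end{tikzpicture}
\caption{(left) Crossing a trapezoid to reach a heavier extension. (right) Rotating a central extension in both directions to reach shorter ones.}
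\label{fig:moves}
\end{figure}

\begin{lemma}\label{lem:slide}
Given a non-central extension $q$, we can find a heavier extension in $O(n)$ time using $O(1)$ variables.
\end{lemma}

\begin{proof}
Let $v$ be the vertex of $q$ and let $\omega<t$ be its weight. Let $\Delta$ be the trapezoid bordering $q$ on the side of the larger group, and let $w$ be the other vertex of $P$ in $\Delta$. Each of the remaining $n-2$ vertices is cut off from $\Delta$ by one of the at most four extensions bounding $\Delta$, and $q$ cuts off $\omega$ of them. Since $n-2>4\omega$, another of these extensions, $q'$, cuts off more than $\omega$. The opposite side of $q'$ contains the $\omega$ vertices cut off by $q$, together with $v$ or $w$. Hence $q'$ has weight greater than $\omega$.

To find $q'$, suppose by symmetry that $q$ points down from $v$ and that $\Delta$ is on its right. The floor of $\Delta$ lies on the base of $q$. The ceiling lies on the lowest edge above that base immediately to the right of $v$. Then $w$ is the leftmost vertex to the right of $v$ that is on or above the line of the floor and on or below the line of the ceiling. The ceiling, the vertex $w$, and each extension of $v$ or $w$ take one scan of $P$ apiece. We return the heaviest of these extensions.
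\end{proof}

\begin{lemma}\label{lem:rotate}
Given a central extension $q$, we can find a shorter central extension or a balanced diagonal in $O(n)$ time using $O(1)$ variables.
\end{lemma}

\begin{proof}
Label the vertices $u_1,\dots,u_n$ along the boundary so that the base of $q$ is $e=u_1u_n$. An extension of $u_l$ with base $e$ then has weight $\min(l-1,n-l)$. Write $q=u_ip$ with $p\in e$.

Among the vertices other than $u_i$ in the closed triangle $u_ipu_1$, one scan finds the vertex $u_h$ that minimizes $\angle pu_iu_h$; in case of a tie, take the one nearest to $u_i$. Let the ray from $u_i$ through $u_h$ meet $e$ at $p'$, and let $T$ be the triangle $u_ipp'$. All vertices of $P$ in $T$ lie on the side $u_ip'$. An edge passing through the interior of $T$ would therefore meet $u_ip\cup pp'$ at a point other than $u_i$ and $p'$. This is impossible, because such a point is interior to $P$ or to $e$. So $T\subseteq P$.

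It follows that $u_hu_i$, which contains no third vertex, is an edge or a diagonal. Also $h<i$, since $T$ is on the same side of $q$ as $u_1$. If $h\ne1$, then $u_h\neq p'$, so the vertical segment from $u_h$ to $e$ runs through the interior of $T$ and is an extension shorter than $q$. The triangle $u_ipu_n$ likewise yields a vertex $u_j$ with $j>i$, such that $u_iu_j$ is an edge or a diagonal, and $u_j$ has a shorter extension with base $e$ unless $j=n$.

If one of these extensions is central, we return it. Otherwise $h-1<t$: this is clear for $h=1$, and for $h\ne1$ it holds because $n-h>n-i\ge t$. Symmetrically, $n-j<t$. Thus
\[
(i-h)+(j-i)>n-1-2t=n/2,
\]
so one of $i-h$ and $j-i$ exceeds $n/4$. Both are at most $\max(i-1,n-i)\le n-1-t<3n/4$. Hence one of $u_hu_i$ and $u_iu_j$ splits the boundary into two chains that each have between $n/4$ and $3n/4$ edges. This segment is a diagonal, and its subpolygons have at most $3n/4+1\le4n/5$ vertices.
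\end{proof}

Repeating these moves always ends with a balanced diagonal. We use the workspace to choose a good starting point.

\begin{lemma}\label{lem:cut}
For $2\le s\le n$, we can find a balanced diagonal in $O(n^2/s+n\log s)$ expected time using $O(s)$ variables.
\end{lemma}

\begin{proof}
Draw $s$ vertices independently and uniformly at random. Split the edges into $\lceil n/s\rceil$ blocks of at most $s$ edges. Apply (F1) to the sample and each block in turn, keeping for every sampled vertex the nearest edges found so far above and below it. This gives all extensions of the sampled vertices in $O(n\log s)$ time. Start from one of highest score; if there is none, start from any extension of $P$, found in $O(n)$ time. Apply Lemma~\ref{lem:slide} or Lemma~\ref{lem:rotate} until a balanced diagonal appears. Each step takes $O(n)$ time, and each step but the last strictly increases the score.

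For the analysis, fix a ranking $1,\dots,n$ of the vertices by decreasing score of their best extension, with the vertices that have no extension last. Let $X$ be the smallest rank in the sample. Every extension visited after the first belongs to a vertex of rank less than $X$, so there are at most $2X$ steps. Finally,
\[
\mathbf E[X]=\sum_{j=0}^{n-1}\Pr[X>j]=\sum_{j=0}^{n-1}\Bigl(1-\frac jn\Bigr)^{s}\le 1+\frac{n}{s+1}.\qedhere
\]
\end{proof}

Algorithm~\ref{alg} splits $P$ along balanced diagonals until either the piece fits in memory or the recursion stack is full. The initial call is $\textsc{Triangulate}(P,0)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\uIf{$Q$ has at most $s$ vertices}{
  copy the vertex indices of $Q$ into the workspace and triangulate $Q$ by (F2)\;}
\uElseIf{$d=4s$}{
  triangulate $Q$ by (F3)\;}
\Else{
  find a balanced diagonal of $Q$ by Lemma~\ref{lem:cut} and report it\;
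  call $\textsc{Triangulate}(Q',d+1)$ for each of the two resulting subpolygons $Q'$\;}
\caption{$\textsc{Triangulate}(Q,d)$, for a subpolygon $Q$ at recursion depth $d$.}
\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $P$ be a simple polygon with $n$ vertices and let $1\le s\le n$. Using $O(s)$ variables, $P$ can be triangulated in $O(n^2/s+n\log s\log^2(n/s))$ expected time if $s\le n/2$, and in $O(n)$ time otherwise. In particular, the expected time is $O(n^2/s+n\log s\log^5(n/s))$ for every $s$, and it is $O(n^2/s)$ for $s\le n/(\log n\log^2\log n)$.
\end{theorem}

The cases $s>n/2$ and $s<20$ are (F2) and (F3). We now analyze Algorithm~\ref{alg} for $20\le s\le n/2$.

\subsection{Correctness}

Lemma~\ref{lem:cut} is applied only to polygons with more than $s\ge20$ vertices, as it requires. A diagonal of $Q$, together with triangulations of its two sides, is a triangulation of $Q$. By induction, the algorithm reports the diagonals of a triangulation of $P$, each once.

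The vertices of a subpolygon form a cyclic interval of the vertex list of its parent. We represent the subpolygon by the start and the length of this interval. To read a vertex at depth $d$, we translate its index through the $d$ ancestors on the stack, which takes $O(d+1)$ time.

\subsection{Time Bounds}\label{sec:time}

A subpolygon at depth $d$ has $k\le(4/5)^dn$ vertices. It is split only if $k>s$, so the depth never exceeds some $D=O(\log(n/s))$. It accounts for $k-2\ge k/3$ of the $n-2$ final triangles. Summing over the subpolygons at depth $d$, we therefore have, for every outcome of the random choices,
\[
\sum k\le 3n \qquad\text{and}\qquad \sum k^2\le 3(4/5)^dn^2 .
\]
Conditioned on all earlier choices, a call that takes the first or third branch performs $O(k^2/s+k\log s)$ operations in expectation, not counting its recursive calls. Each operation costs $O(d+1)$, for a total of
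\[
\sum_{d=0}^{D}(d+1)\cdot O\Bigl(\Bigl(\frac45\Bigr)^{d}\,\frac{n^2}{s}+n\log s\Bigr)
=O\Bigl(\frac{n^2}{s}+n\log s\log^2\frac ns\Bigr).
\]
The second branch occurs only at depth $4s$. Since $(4/5)^4<1/2$, its total cost is
\[
O\bigl(s\,(4/5)^{4s}n^2\bigr)=O(n^2/2^s)=O(n^2/s).
\]
For the last claim of the theorem, note that $n/s\ge\log n\log^2\log n$ implies $(n/s)/\log^2(n/s)=\Omega(\log n)$, so the term $n^2/s$ dominates.

\subsection{Space Bounds}

At most $4s+1$ calls are open at once. Each keeps $O(1)$ words, describing its interval and its diagonal. The subroutines use $O(s)$ further words, which they release before any recursive call begins. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Considerations on the base case}\label{sec:base}

For completeness we prove (F3), allowing collinear vertices. The argument combines the decomposition of Fournier and Montuno~\cite{fm}, which is also used in~\cite{abb}, with the nearest-neighbor view of monotone triangulation in~\cite{ak}.

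Imagine each trapezoid cut along the edge or diagonal joining its two vertices. Consider an edge $e=ab$, say with $a$ on the left and the interior of $P$ above. Its \emph{chain} consists of $a$, then the vertices having an extension with base $e$ from left to right, and then $b$. The lower parts of the trapezoids resting on $e$ fill the region between $e$ and its chain. Over all edges, these regions partition $P$.

Measure \emph{height} along the normal of $e$, tilted infinitesimally so that no two vertices tie. As long as the chain has more than two vertices, its highest vertex is neither $a$ nor $b$, and we can cut off the triangle that it forms with its two neighbors. This triangulates the region, and the triangle cut off at $v$ joins $v$ to the nearest lower chain vertex on each side. There are $O(n)$ extensions, each found by one scan. So it suffices, given an extension of $v$ with base $e$, to find the nearest lower chain vertex on (say) the right with $O(1)$ scans.

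Let $H$ be the set of points on or above $e$ that are lower than $v$ and have abscissa in $(x(v),x(b)]$. Note that $b\in H$. One scan finds the infimum $x_0$ of the abscissae at which edges other than $e$ meet $H$. No vertex in $H$ lies to the left of $x_0$.

If $H$ contains a vertex with abscissa $x_0$, then no edge passes between it and $e$, since such an edge would continue to the left inside $H$. This vertex is thus on the chain, and it is the answer. Otherwise, no edge has a point of abscissa $x_0$ that is strictly above $e$ and lower than $v$: it would either meet the interior of the extension of $v$ or continue to the left inside $H$. Yet some edge other than $e$ meets $H$ immediately to the right of $x_0$. Hence the ceiling of the trapezoid resting on $e$ there descends from the height of $v$. The right vertex of this trapezoid is the next chain vertex and is lower than $v$, so it is the answer. We find it as in Lemma~\ref{lem:slide}.

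To list each diagonal once, report $v_iv_l$ for each triangle $v_iv_jv_l$ with $i<j<l$, unless $(i,l)=(1,n)$.

\section{Other applications}\label{sec:other}

The walk in Lemma~\ref{lem:cut} needs only the best extension of the sample, so the sample may be larger than the workspace. This improves the trade-off.

\begin{theorem}
For $20\le s\le n/2$, a simple polygon with $n$ vertices can be triangulated using $O(s)$ variables in expected time
\[
O\Bigl(n^2/2^s+n\sqrt{(n/s)\log s}+n\log s\log^2(n/s)\Bigr).
\]
In particular, $O(\log n)$ variables suffice for $O(n^{3/2})$ expected time.
\end{theorem}

\begin{proof}
When applying Lemma~\ref{lem:cut} to a polygon with $k$ vertices, process $m$ independent samples of size $s$ one after another, and remember only the best extension. Now $\mathbf E[X]\le1+k/(ms)$, so the expected number of operations is $O(mk\log s+k^2/(ms))$. For $m=\lceil\sqrt{k/(s\log s)}\,\rceil$ this is $O(k\log s+k^{3/2}\sqrt{(\log s)/s})$. At depth $d$ we have $\sum k^{3/2}\le3(4/5)^{d/2}n^{3/2}$. Summing as in Section~\ref{sec:time} gives the last two terms, and the second branch still costs $O(n^2/2^s)$. For the final claim take $s=\lceil\log n\rceil$ with $n$ large.
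\end{proof}

\begin{thebibliography}{99}

\bibitem{aldous} D.~Aldous. Minimization algorithms and random walk on the $d$-cube. \emph{Ann. Probab.}, 11(2):403--413, 1983.

\bibitem{akprr} B.~Aronov, M.~Korman, S.~Pratt, A.~van Renssen, and M.~Roeloffzen. Time-space trade-off algorithms for triangulating a simple polygon. arXiv:1509.07669. Conference version in \emph{Proc. SWAT}, pages 30:1--30:12, 2016.

\bibitem{abb} T.~Asano, K.~Buchin, M.~Buchin, M.~Korman, W.~Mulzer, G.~Rote, and A.~Schulz. Memory-constrained algorithms for simple polygons. \emph{Comput. Geom.}, 46(8):959--969, 2013.

\bibitem{ak} T.~Asano and D.~Kirkpatrick. Time-space tradeoffs for all-nearest-larger-neighbors problems. In \emph{Proc. WADS}, pages 61--72, 2013.

\bibitem{amw} T.~Asano, W.~Mulzer, and Y.~Wang. Constant-work-space algorithms for shortest paths in trees and simple polygons. \emph{J. Graph Algorithms Appl.}, 15(5):569--586, 2011.

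\bibitem{survey} B.~Banyassady, M.~Korman, and W.~Mulzer. Geometric algorithms with limited workspace: a survey. arXiv:1806.05868, 2018.

\bibitem{bcko} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

\bibitem{chazelle82} B.~Chazelle. A theorem on polygon cutting with applications. In \emph{Proc. FOCS}, pages 339--349, 1982.

\bibitem{chazelle91} B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{di} J.~Dallant and J.~Iacono. Simple linear-time polygon triangulation. arXiv:2612.04591, 2026.

\bibitem{fm} A.~Fournier and D.~Y. Montuno. Triangulating simple polygons and equivalent problems. \emph{ACM Trans. Graph.}, 3(2):153--174, 1984.

\bibitem{gjpt} M.~R. Garey, D.~S. Johnson, F.~P. Preparata, and R.~E. Tarjan. Triangulating a simple polygon. \emph{Inform. Process. Lett.}, 7(4):175--179, 1978.

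\bibitem{hp} S.~Har-Peled. Shortest path in a polygon using sublinear space. In \emph{Proc. SoCG}, 2015. arXiv:1412.0779.

\bibitem{msz} E.~P. M\"ucke, I.~Saias, and B.~Zhu. Fast randomized point location without preprocessing in two- and three-dimensional Delaunay triangulations. \emph{Comput. Geom.}, 12:63--83, 1999.

\bibitem{oa} E.~Oh and H.-K. Ahn. A new balanced subdivision of a simple polygon for time-space trade-off algorithms. In \emph{Proc. ISAAC}, pages 61:1--61:12, 2017. arXiv:1709.09932.

\end{thebibliography}

\end{document}
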